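# Bottlenecks and sharp isoperimetric inequalities for Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isoperimetric profile of the unit area $\gamma$-Liouville quantum gravity sphere for every $\gamma\in(0,2)$. Let $I(v)$ be the infimal length of a Jordan curve which has area at least $v$ on each side, and let $d_\gamma$ be the dimension of the metric. We show that $v^{-\beta}I(v)$ has a Weibull limit law as $v\to0$, where $\beta=4/(d_\gamma(4-\gamma^2))$, and we give an integral test for its almost sure lower envelope. It follows that the Cheeger constant is positive if and only if $d_\gamma(4-\gamma^2)>4$.

We also extend Riera's isoperimetric inequality for the Brownian plane to all $\gamma$-quantum cones, with exact asymptotics for the probability of a short separating cycle.

## 1 Introduction

### 1.1 Overview

Let $h$ be a Gaussian free field (GFF) and fix $\gamma\in(0,2)$. The associated Liouville quantum gravity (LQG) surface has an area measure $\mu$ [DS11] and a metric [DDDF20, GM21a] of Hausdorff dimension $d=d_\gamma$ [DG20, GP22]. Adding a constant $C$ to $h$ multiplies areas by $e^{\gamma C}$ and lengths by $e^{\gamma C/d}$. A typical curve of length $\epsilon$ should therefore enclose area of order $\epsilon^d$. The surface also has *bottlenecks*, which are short curves that enclose far more. The isoperimetric problem asks how severe the worst of them are.

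Our approach comes from Miller and Sheffield [MS19], who obtain a quantum sphere by pinching it off a quantum cone. They show that conditioning on a large area behind a bottleneck amounts to conditioning the circle average process to make a large excursion. Their bottlenecks are defined by circle averages or by SLE boundary lengths. We prove the same principle for bottlenecks defined by the metric, and we find the exact asymptotic cost of the conditioning. We then apply it at a point sampled from $\mu$ to find the worst bottleneck of the whole surface.

### 1.2 Planar map motivation and earlier work

Regions behind small necks are called baby universes in physics. Jain and Mathur [JM92] predicted that the number with area at least $v$ is proportional to $v^{-4/\gamma^2}$.

The sharp mathematical results concern uniform maps, which correspond to $\gamma=\sqrt{8/3}$ and $d=4$ [MS21, GM21a]. Krikun [Kri05] constructed short cycles around the root of the uniform infinite quadrangulation. Le Gall and Lehéricy [LL19] proved his conjecture that their length has the optimal order, and deduced an isoperimetric inequality for sets containing the root.

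Riera [Rie22] solved this *anchored* problem for the Brownian plane. He showed that a cycle of length $\epsilon$ separates the unit ball from infinity with probability of order $\epsilon^2$, and he proved an integral test for the isoperimetric profile. For sets in arbitrary position, Lehéricy [Leh21] proved lower bounds on the size of bottlenecks in finite quadrangulations.

These arguments use exact descriptions of distances which are not available for other $\gamma$. To our knowledge, Theorem 1.4 below is new for $\gamma\neq\sqrt{8/3}$, and Theorems 1.1 and 1.2 are new for every $\gamma$, including the case of the Brownian sphere.

### 1.3 Main results

Throughout, we set
$$Q=\frac2\gamma+\frac\gamma2,\qquad \nu=Q-\gamma,\qquad p=\frac4{\gamma^2},\qquad \theta=d(p-1),\qquad \beta=\frac p\theta .$$
Note that $2\nu=\gamma(p-1)$. For $\gamma=\sqrt{8/3}$ we have $\theta=2$ and $\beta=3/4$. The constant $c_0\in(0,\infty)$ below is defined in (2.3).

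On the unit area quantum sphere, let $I(v)$ be the infimum of the LQG lengths of the Jordan curves whose two complementary components both have area at least $v$.

**Theorem 1.1.** *For each $\gamma\in(0,2)$ and $x>0$,*
$$\lim_{v\to0}\mathbf P[I(v)>xv^\beta]=\exp\big(-(1-\gamma^2/4)\,c_0\,x^\theta\big).$$

Equivalently, the largest area cut off by a curve of length $\epsilon$, divided by $\epsilon^{1/\beta}$, converges to a Fréchet law of index $4/\gamma^2$. This is the exponent of [JM92].

**Theorem 1.2.** *Let $f\colon[0,\infty)\to(0,\infty)$ be non-decreasing. Almost surely,*
$$\liminf_{v\to0}\frac{f(\log v^{-1})\,I(v)}{v^\beta}=\begin{cases}\infty&\text{if }\sum_nf(n)^{-\theta}<\infty,\\0&\text{otherwise.}\end{cases}$$

Define the *Cheeger constant* to be the infimum, over Jordan curves, of the length divided by the smaller of the two areas.

**Corollary 1.3.** *The Cheeger constant of the unit area quantum sphere is a.s. positive if $d_\gamma(4-\gamma^2)>4$, and a.s. zero otherwise. In particular, it is positive for $\gamma^2<3$ and zero for $\gamma^2\geq3.1$.*

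On the $\gamma$-quantum cone, let $L(v)$ be the infimal boundary length of a bounded Jordan domain which contains the origin and has area at least $v$.

**Theorem 1.4.** *We have $\mathbf P[L(1)\le\epsilon]\sim c_0\epsilon^\theta$ as $\epsilon\to0$. For $f$ as above, the lower limits of $f(|\log v|)L(v)/v^{1/d}$ as $v\to0$ and as $v\to\infty$ are a.s. both infinite if $\sum_nf(n)^{-\theta}<\infty$, and a.s. both zero otherwise.*

**Remark 1.5.** These are continuum statements, and we do not deduce their analogs for planar maps. We also do not evaluate $c_0$, which involves the law of an LQG length.

### 1.4 Outline

Section 2 collects preliminary facts. In Section 3 we bound the probability of a bottleneck from above, and in Section 4 we describe a surface conditioned to have one. We prove Theorem 1.4 in Section 5. Section 6 contains the GFF versions of Theorems 1.1 and 1.2, which we transfer to the sphere in Section 7.

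Two further ideas are borrowed. Rhodes and Vargas [RV19] found the tail of the LQG area by rooting at a typical point and using Williams' path decomposition; see also [KRV20]. Identifying a Poisson limit through its Palm measure is a classical method; see [BHJ92].

## 2 Preliminaries

### 2.1 Brownian motion with drift

Let $W$ be a Brownian motion with drift $\nu$, started from $0$ and conditioned to stay positive. Then $W_t/t\to\nu$ a.s. We use the following standard facts; for the first three see [Wil74].

**(B1)** A Brownian motion with drift $-\nu$ rises by $y>0$ with probability $e^{-2\nu y}$. Given that it does, it has drift $\nu$ until that time and drift $-\nu$ afterwards.

**(B2)** Run a Brownian motion with drift $-\nu$ from $y>0$ until it hits $0$. Its time-reversal is $W$ run until its last visit to $y$. After that visit, $W-y$ is an independent copy of $W$.

**(B3)** A Brownian motion with drift $\nu$ from $0$ has minimum $-\mathsf e$, where $\mathsf e$ is exponential with rate $2\nu$. Given $\mathsf e$, it has drift $-\nu$ until it hits $-\mathsf e$, and then continues as an independent copy of $-\mathsf e+W$.

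**(B4)** For drift $\pm\nu$, the time between the first and last visits to an interval of bounded length has an exponential tail, uniformly in the starting point. In particular, the expected number of integer times spent in an interval $J$ is at most $C(1+|J|)$.

Let $X^{\rm n}$ be a Brownian motion with drift $\nu$ for $t\ge0$, and an independent copy of $W_{-t}$ for $t\le0$. Let $X^{\rm s}$ have the law of $-X^{\rm n}$. The superscripts stand for "neck" and "sphere". Let $X^*$ consist of two independent copies of $W$, run in the two time directions. By (B2) and (B3), $X^{\rm n}$ is a time translate of $X^*-\mathsf e$, with $\mathsf e$ independent of $X^*$.

### 2.2 Areas and lengths on the cylinder

Let $\mathscr C=\mathbf R\times(\mathbf R/2\pi\mathbf Z)$, and let $\mathscr C_J$ be the part of $\mathscr C$ whose first coordinate lies in $J$. We identify $\mathscr C$ with the punctured plane by $\zeta\mapsto e^{-\zeta}$. Under a conformal map $F$, fields transform by $h\mapsto h\circ F+Q\log|F'|$, which preserves areas and lengths [DS11, GM21b].

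A whole-plane GFF with mean zero on the unit circle becomes $B_t-Qt+h^\dagger$. Here $B$ is a two-sided Brownian motion in the first coordinate. The *lateral field* $h^\dagger$ is independent of $B$, has mean zero on vertical circles, and is stationary under horizontal translation [DMS21, Section 4].

We consider fields $X+h^\dagger$, where $X$ is a continuous function of $t$ which is independent of $h^\dagger$. For $j\in\mathbf Z$, let $\mu_j=\mu(\mathscr C_{[j,\infty)})$. Let $\delta_j$ be the infimal length of a path in $\mathscr C_{[j,j+2]}$ of flat diameter at least $1/2$. A dagger marks the case $X=0$.

**(F1)** Areas and lengths in an open set are determined by the field there. Adding $X$ multiplies the area element by $e^{\gamma X}$ and the length element by $e^{\gamma X/d}$ [GM21a].

**(F2)** The area $\mu^\dagger(\mathscr C_{[0,1]})$ is positive and has finite moments of every order in $(0,p)$. The variable $1/\delta_0^\dagger$ has finite moments of all positive orders. Also, $\mathscr C_{(0,1)}$ a.s. contains a non-contractible Jordan curve of finite length.

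For the GFF, the area moments are classical [RV14]. By [DFGPS20, Proposition 3.1], the distance between two fixed disjoint circles has finite negative moments of all orders. This bounds $\delta_0$, since each path in its definition crosses one of finitely many fixed annuli. Both bounds pass to $h^\dagger$ by (F1) and Hölder's inequality. The last assertion holds because the metric is a length metric which induces the Euclidean topology. In particular,
$$\mathbf P[\delta_j^d\le s\mid X]\le Cs\exp\Big(-\gamma\min_{[j,j+2]}X\Big).\tag{2.1}$$

**(F3)** As $t\to\infty$, the joint law of the restrictions of $h^\dagger$ to $\mathscr C_{(-\infty,0)}$ and $\mathscr C_{(t,\infty)}$ approaches the product law in total variation.

Indeed, given the first restriction, the field on the right half is a zero-boundary lateral field plus a harmonic function which decays exponentially. The claim follows from the Cameron–Martin theorem.

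A *rooted field* is a field
$$\phi=X+h^\dagger\ \text{ on }\mathscr C_{[0,\infty)},\qquad X_t=X_0+B_t-\nu t,$$
where $X_0$ is deterministic. Its *root* is the point $+\infty$.

**(F4)** Let $h$ be a whole-plane GFF with mean zero on the unit circle, and let $U\subseteq B(0,1/8)$ be open and non-empty. For non-negative functionals $F$ of $z$ and $h|_U$, Girsanov's theorem gives
$$\mathbf E\int_UF(z,h)\,\mu(dz)=\int_U\mathbf E_z[F(z,h)]\,dz,$$
where $\mathbf P_z$ is the law of $h-\gamma\log|\cdot-z|$. Use the coordinate $\zeta\mapsto z+\frac12e^{-\zeta}$, whose range on $\mathscr C_{(0,\infty)}$ covers $U\setminus\{z\}$. Under $\mathbf P_z$, and given the Gaussian variable $X_0$, the field in this coordinate is a rooted field.

A *domain* will mean a bounded Jordan domain $A$ in the plane. Its *size* is the $d$-th power of the length of $\partial A$. It is an *$(s,v)$-domain* if its size is at most $s$ and its area is at least $v$. In cylinder coordinates we use the following terms.

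- The *index* of $A$ is the integer part of the smallest first coordinate on $\partial A$. For a rooted field we only consider indices $j\ge0$.
- $A$ is *short* if $\partial A$ has flat diameter less than $1$, and *long* otherwise.
- $A$ is *separating* if it contains $+\infty$.

Separating domains are long. A short domain of index $j$ lies in $\mathscr C_{[j,j+2)}$. By following the boundary from its leftmost point, we see that
$$\text{a long $(s,v)$-domain of index $j$ forces }\ \delta_j^d\le s\ \text{ and }\ \mu_j\ge v.\tag{2.2}$$
Events asserting the existence of a domain are projections of Borel sets, so they are measurable after completion.

### 2.3 Quantum cones and spheres

We recall the following from [DMS21, Section 4] and [MS19].

The *$\gamma$-quantum cone* is $X+h^\dagger$, where $X$ is a Brownian motion with drift $-\nu$ for $t\ge0$ and an independent copy of $W_{-t}$ for $t\le0$. Its origin is $+\infty$. Modulo translation, its law is invariant under adding a constant.

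The infinite measure $\mathsf M$ on *quantum spheres* is built from Bessel excursions. Its restriction to $\{\sup X\ge r\}$ is a constant times $e^{-2\nu r}$ times the law of $r+X^{\rm s}+h^\dagger$, modulo translation. It is invariant under $\zeta\mapsto-\zeta$. Under $\mathsf M$, the total area $A$ has density proportional to $A^{-p}$. Given $A$, the field is that of a *unit area quantum sphere* plus $\gamma^{-1}\log A$.

Let $N$ and $N_*$ be the infimal sizes of separating domains for $X^{\rm n}+h^\dagger$ and $X^*+h^\dagger$, respectively. Let $V$ and $V_*$ be the total areas for $X^{\rm s}+h^\dagger$ and $-X^*+h^\dagger$. We set
$$c_0=\mathbf E[N_*^{1-p}]\;\mathbf E[V_*^{p-1}].\tag{2.3}$$
This is positive, and we show in Corollary 4.3 that it is finite.

Since $e^{-2\nu\mathsf e}$ is uniform on $(0,1)$, we have, with an independent uniform variable $\mathsf u$,
$$N^{p-1}\overset d=\mathsf u\,N_*^{p-1},\qquad V^{1-p}\overset d=\mathsf u\,V_*^{1-p}.\tag{2.4}$$
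In particular, the laws of $N$ and $V$ have no atoms in $(0,\infty)$.

## 3 Upper bounds for the probability of a bottleneck

We first treat long domains of a rooted field. For $j\ge0$ set
$$\Delta_j=e^{-\gamma X_j}\delta_j^d,\qquad M_j=e^{-\gamma X_j}\mu_j,\qquad S_j=\sup_{t\ge j}e^{\gamma(X_t-X_j)},$$
$$Y_j=(1+M_j/S_j)(1+1/\Delta_j).$$
The variable $Y_j\ge1$ measures how poorly $X$ predicts the length and the area. Let
$$E_y(s,v)=\{\exists j\ge0:\ \delta_j^d\le s,\ \mu_j\ge v,\ Y_j\ge y\},\qquad E(s,v)=E_1(s,v).$$
By (2.2), $E(s,v)$ occurs whenever there is a long $(s,v)$-domain.

**Proposition 3.1.** *There are $C,\eta>0$, depending only on $\gamma$, such that for all $X_0\in\mathbf R$ and $s,v,y>0$,*
$$\mathbf P[E_y(s,v)]\le C(s/v)^{p-1}y^{-\eta}.$$

The variable $S_j$ has tail exponent $p-1$, while lateral areas have moments up to order $p$. This gap lets us absorb the lateral field without changing the exponent.

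*Proof.* The triple $(\Delta_j,M_j,S_j)$ is independent of $X_j$, and its law does not depend on $j$ or $X_0$. We write $\Delta,M,S,Y$ for the variables with $j=0$ and $X_0=0$. Fix $q\in(p-1,p)$.

*Step 1.* We claim that for integers $n\ge0$,
$$\mathbf E\big[Y^q;\ e^n\le S<e^{n+1}\big]\le Ce^{-(p-1)n}.\tag{3.1}$$
Let $J=\sum_{k\ge0}\max_{[k,k+1]}e^{\gamma X}$ and $\omega=\max_{[0,2]}|X|$. Choose $q'\in(q\vee1,p)$. Given $X$, Minkowski's inequality and (F2) bound the $L^{q'}$ norm of $M$ by $CJ$. They bound each $L^r$ norm of $1/\Delta$ by $C_re^{\gamma\omega}$. Hölder's inequality thus gives
$$\mathbf E[Y^q\mid X]\le C(1+J/S)^qe^{q\gamma\omega}.$$

Now condition on $\{S\ge e^n\}$, which has probability $e^{-(p-1)n}$. By (B1), $X$ then has drift $\nu$ followed by drift $-\nu$. Hence $\omega$ has exponential moments bounded uniformly in $n$. Let $n_\ell$ count the $k$ for which $\gamma\max_{[k,k+1]}X\in[\ell,\ell+1)$. By (B4), applied to each of the two phases, the moments of $n_\ell$ are bounded uniformly in $\ell$ and $n$. On $\{S<e^{n+1}\}$ we have $J/S\le\sum_{\ell\le n}e^{\ell+1-n}n_\ell$. The Cauchy–Schwarz inequality gives (3.1).

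*Step 2.* Let $t=v/s$ and $u=SY/t$. The conditions $\delta_j^d\le s$ and $\mu_j\ge v$ say that
$$\gamma X_j\in[\log(v/M_j),\log(s/\Delta_j)].$$
Since $M/\Delta\le SY$, a union bound and (B4) give
$$\mathbf P[E_y(s,v)]\le C\,\mathbf E[1+\log u;\ u\ge1,\ Y\ge y].$$
It suffices to treat $y\ge1$. For any $\kappa\in(0,q)$, the integrand is at most $C_\kappa u^\kappa(Y/y)^{q-\kappa}$. By (3.1), the event $\{e^n\le S<e^{n+1}\}$ therefore contributes at most
$$C(e^n/t)^\kappa e^{-(p-1)n}y^{\kappa-q}.$$
We use $\kappa=\kappa_1\in(p-1,q)$ when $e^n\le t$, and $\kappa=\kappa_2\in(0,p-1)$ when $e^n>t$. The two geometric series sum to at most $Ct^{1-p}y^{\kappa_1-q}$. $\square$

Rooting at a typical point turns this into a bound for domains in arbitrary position.

**Lemma 3.2.** *In the setting of (F4), the probability that some $(s,v)$-domain has closure in $U$ is at most $Cs^{p-1}v^{-p}$, for all $s,v>0$.*

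*Proof.* Let $G$ be the union of these domains. By (F4) and Proposition 3.1,
$$\mathbf E[\mu(G)]=\int_U\mathbf P_z[z\in G]\,dz\le C(s/v)^{p-1}.$$
If $G$ is non-empty then $\mu(G)\ge v$. Apply Markov's inequality. $\square$

For a continuous function $X$, let
$$\Theta_k(X)=\exp\Big(\gamma p\max_{[k,k+2]}X-\gamma(p-1)\min_{[k,k+2]}X\Big).$$
These numbers are summable at an end of the line where $X_t/|t|\to-\nu$.

**Lemma 3.3.** *Given $X$, the probability that $X+h^\dagger$ has a short $(s,v)$-domain of index $k$ is at most $Cs^{p-1}v^{-p}\Theta_k(X)$.*

*Proof.* By (F1), such a domain is an $(se^{-\gamma\min X},ve^{-\gamma\max X})$-domain for $h^\dagger$, with the extrema taken over $[k,k+2]$. So we may assume that $X=0$. By stationarity we may also assume that $k=3$, so that the domain has closure in $B(0,1/8)$.

The event $\{\max_{[3,5]}|B_t-Qt|\le5Q+1\}$ has positive probability and is independent of $h^\dagger$. On it, an $(s,v)$-domain for $h^\dagger$ is a $(Cs,v/C)$-domain for the GFF. The result follows from Lemma 3.2. $\square$

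## 4 Pinching off a sphere along a metric bottleneck

This section adapts the strategy of [MS19, Section 4]. We replace the bottleneck event by an event which involves only $X$, and then describe the conditioned field.

Let $\phi=X+h^\dagger$ be a rooted field. We fix $X_0$, $K\in\mathbf R$ and $x\ge1$. All limits are taken as $v\to0$ and $s/v\to0$. Set
$$a=\gamma^{-1}\log s+K,\qquad b=\gamma^{-1}\log v-K,\qquad w=\sqrt{b-a}.$$
We may assume that $a<b<0$ and $a/2<X_0$.

Let $\sigma_0$ and $\sigma$ be the first times at which $X$ hits $a/2$ and $a$. Let $R$ be the event that $X$ hits $b$ after time $\sigma$. By (B1),
$$\mathbf P[R]=e^{4\nu K}(s/v)^{p-1}.\tag{4.1}$$

**Lemma 4.1.** *We have $\mathbf P[E(xs,v)\setminus R]\le C_xe^{-\eta\gamma K}(s/v)^{p-1}$.*

*Proof.* Suppose that $\delta_j^d\le xs$, $\mu_j\ge v$ and $Y_j<y:=e^{\gamma K}/x$. Then
$$e^{\gamma X_j}\le Y_j\delta_j^d<e^{\gamma a},\qquad \sup_{t\ge j}e^{\gamma X_t}\ge\mu_j/Y_j>e^{\gamma b}.$$
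Thus $R$ occurs. Hence $E(xs,v)\setminus R\subseteq E_y(xs,v)$, and Proposition 3.1 applies. $\square$

We couple $\phi$ with a field $\phi'=X'+h^\dagger$ which has the law of $\phi$ given $R$. The process $X'$ equals $X$ on $[0,\sigma]$. It then has drift $\nu$ until it hits $b$, at a time $\rho$, and has drift $-\nu$ afterwards.

A *neck domain* is a separating domain whose boundary lies in $\mathscr C_{(\sigma-w,\sigma+w)}$. For the field $\phi'$, let
$$\mathsf N=e^{-\gamma a}\inf\{\text{sizes of neck domains}\},\qquad \mathsf V=e^{-\gamma b}\mu(\mathscr C_{(\rho-w,\infty)}).$$

**Proposition 4.2.** *The following hold for $\phi'$.*

1. *There is a coupling with copies of $N$ and $V$, independent of each other and of $\phi|_{\mathscr C_{(0,\sigma_0)}}$, in which $\mathsf N-N\to0$ and $\mathsf V-V\to0$ in probability.*
2. *$v^{-1}\mu(\mathscr C_{(\sigma-w,\rho-w]})\to0$ in probability.*
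3. *With probability tending to $1$, every long $(xs,v)$-domain is a neck domain.*
4. *$\sum_{k\ge\sigma_0-2}\Theta_k(X')\to0$ in probability, and the same holds for $X$.*

By (2), every neck domain has area $v(e^{-\gamma K}\mathsf V+o(1))$, as does any non-empty union of neck domains. Here the error tends to $0$ in probability, uniformly over the domains.

*Proof. Part 1.* Let $\rho_0$ be the first time after $\sigma$ at which $X'$ hits $(a+b)/2$. The times $\sigma_0,\sigma,\rho_0,\rho$ cut $X'$ into five independent pieces. Apply (B2) to the second piece and to the negative of the fourth. This gives independent copies of $X^{\rm n}$ and $X^{\rm s}$, also independent of the first piece, such that
$$X'_{\sigma+t}=a+X^{\rm n}_t\ \ (\sigma_0-\sigma\le t\le\rho_0-\sigma),\qquad X'_{\rho+t}=b+X^{\rm s}_t\ \ (t\ge\rho_0-\rho).$$
With probability tending to $1$, each of the three middle pieces lasts at least a constant times $b-a=w^2$. So the intervals $(0,\sigma_0)$, $(\sigma-w,\sigma+w)$ and $(\rho-w,\infty)$ are separated by diverging gaps.

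Condition on $X'$ and apply (F3) twice. Up to a vanishing error in total variation, we may replace $h^\dagger$ on the last two intervals by independent lateral fields. Then $\mathsf N$ becomes the version of $N$ restricted to $\mathscr C_{(-w,w)}$, and $\mathsf V$ becomes the version of $V$ restricted to $\mathscr C_{(-w,\infty)}$. These converge monotonically as $w\to\infty$.

For the other parts we use two further consequences of (B2). Each holds in a suitable coupling:
$$X'_{\sigma+t}=a+X^{\rm n}_t\quad(-\sigma\le t\le\rho-\sigma),\tag{4.2}$$
$$X'_{\rho+t}=b+X^{\rm s}_t\quad(t\ge\sigma-\rho).\tag{4.3}$$

*Part 2.* Given $X'$, the expected area is a constant times $\int_{\sigma-w}^{\rho-w}e^{\gamma X'_t}dt$. By (4.2), the integral over $(\sigma-w,\sigma)$ is at most $se^{Cw}$ with probability tending to $1$. This is $o(v)$, since $\log(v/s)$ is of order $w^2$. By (4.3), the rest is at most $e^{\gamma b}\int_{-\infty}^{-w}e^{\gamma X^{\rm s}_t}dt$, which is $o(v)$ in probability.

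*Part 3.* By (2.1),
$$\mathbf P[\delta_j^d\le xs\mid X']\le C\exp\Big(-\gamma\min_{[j,j+2]}(X'-a)\Big).$$
Sum this over $0\le j\le\rho$ with $|j-\sigma|\ge w-3$. The terms with $j+2\le\rho$ have a sum tending to $0$ in probability, by (4.2) and the linear growth of $X^{\rm n}$. The boundedly many other terms are of order $e^{-\gamma(b-a)}$, by (4.3). So with probability tending to $1$, all of these $j$ satisfy $\delta_j^d>xs$.

Given $X'$ up to time $\lceil\rho\rceil$, the field to the right of that time is a translate of a rooted field. By Proposition 3.1, the probability that some $j\ge\rho$ has $\delta_j^d\le xs$ and $\mu_j\ge v$ tends to $0$.

Outside these exceptional events, (2.2) shows that a long $(xs,v)$-domain has index $j$ with $|j-\sigma|<w-3$. Its boundary cannot reach $\sigma+w$, since it would then cross $\mathscr C_{[j',j'+1]}$ for $j'=\lfloor\sigma+w\rfloor-1$. Thus its boundary lies in $\mathscr C_{(\sigma-w,\sigma+w)}$. If it were not separating, the whole domain would lie there, and its area would be less than $v$ by Part 2.

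*Part 4.* The series $\sum_k\Theta_k(X)$ converges a.s. and $\sigma_0\to\infty$. This handles $X$, and also the terms for $X'$ with $k+2\le\sigma$. By (4.3), the terms with $k\ge\sigma$ sum to $e^{\gamma b}$ times a tight variable. By (4.2), each of the remaining two terms is $e^{\gamma a}$ times a tight variable. $\square$

**Corollary 4.3.** *The constant $c_0$ is finite. If $L_+(v)$ is the infimal boundary length of a separating domain of area at least $v$ in a rooted field, then*
$$(v/s)^{p-1}\,\mathbf P[L_+(v)^d\le s]\to c_0 .$$

*Proof.* Take $x=2$. By (4.1), Proposition 4.2 and (2.4),
$$\begin{aligned}(v/s)^{p-1}\mathbf P[L_+(v)^d\le s,\ R]&\to e^{4\nu K}\,\mathbf P[e^{\gamma K}N\le1]\,\mathbf P[e^{-\gamma K}V\ge1]\\&=\mathbf E[e^{2\nu K}\wedge N_*^{1-p}]\;\mathbf E[e^{2\nu K}\wedge V_*^{p-1}].\end{aligned}$$
This increases to $c_0$ as $K\to\infty$. By Proposition 3.1 it is bounded uniformly in $K$. By Lemma 4.1, the contribution of $R^c$ vanishes as $K\to\infty$. $\square$

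## 5 Isoperimetry in the quantum cone

*Proof of Theorem 1.4. Step 1: the tail.* By scaling, $L(v)$ has the law of $v^{1/d}L(1)$. The right half of the cone is a rooted field. By (2.1) and the Borel–Cantelli lemma, $\inf_{j<0}\delta_j>0$ a.s. Hence separating domains of negative index have boundary lengths bounded away from $0$, and
$$\mathbf P[L(1)\le\epsilon]=\lim_{v\to0}\mathbf P[L_+(v)^d\le\epsilon^dv].$$
Corollary 4.3 gives the asserted asymptotics. Proposition 3.1 gives the bound $C\epsilon^\theta$ for all $\epsilon>0$.

*Step 2: convergent series.* For each $\Lambda>0$, the probabilities
$$\mathbf P\big[L(e^n)\le\Lambda e^{n/d}/f(|n|-1)\big],\qquad n\in\mathbf Z\setminus\{0\},$$
are summable. Since $L$ and $f$ are monotone, the Borel–Cantelli lemma shows that both lower limits are infinite.

*Step 3: divergent series.* Monotonicity gives $\sum_nf(2n)^{-\theta}=\infty$. Choose $y_n=y_{-n}>0$ with $\sum_{n\geq1} y_n=\infty$ and $y_nf(2|n|)^\theta\to0$. Discard the indices for which $y_n<n^{-2}$; the series still diverges. Define $H_n$ by $e^{-(p-1)H_n}=y_n$. Then $H_n\to\infty$ and $H_n=O(\log|n|)$.

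Let $t_n$ be the first time at which $\gamma X$ hits $n$. By (B2), the increments of $X$ over the intervals $[t_n,t_{n-1}]$ are i.i.d. stopped Brownian motions with drift $-\nu$. Let $A_n$ be the event that, during this interval, $\gamma X$ does the following in order:

- it stays within $1/2$ of $n$ for the first unit of time;
- it reaches $n+H_n$;
- it stays within $1$ of that level for a unit of time.

These events are independent, and $\mathbf P[A_n]\ge cy_n$ for large $|n|$. So infinitely many occur in each direction.

Fix $\epsilon>0$. By (F1) and (F2), there is a constant $\Lambda$ with the following property. Given $X$, on $A_n$, there is a separating $(\Lambda e^n,e^{n+H_n}/\Lambda)$-domain with probability at least $1-\epsilon$. By Fatou's lemma, in either direction this happens infinitely often with probability at least $1-\epsilon$. For such $n$, with $v=e^{n+H_n}/\Lambda$ and $|n|$ large,
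$$f(|\log v|)\,L(v)/v^{1/d}\le\Lambda^{2/d}f(2|n|)\,y_n^{1/\theta}\to0 .$$
Since $\epsilon$ is arbitrary, both lower limits vanish a.s. $\square$

## 6 The worst bottleneck of the Gaussian free field

We work in the setting of (F4). All domains in this section have closure in $U$. Let $I_U(v)$ be the infimal boundary length of such a domain of area at least $v$, and let $c=(1-\gamma^2/4)c_0$.

### 6.1 The limit law

**Proposition 6.1.** *Let $T=T_v=(v^{-\beta}I_U(v))^\theta$. For every integrable function $g$ of $h|_U$ and every $t>0$,*
$$\lim_{v\to0}\mathbf E[g;\,T>t]=\mathbf E\big[g\,e^{-ct\mu(U)}\big].$$

The idea is to root the surface inside the optimal domain. The root then sees a pinched-off sphere, and the rest of the surface is unaffected by this. The domain is optimal exactly when the rest has no better bottleneck. This yields a differential equation for the law of $T$.

*Proof.* Take $s=v^{p/(p-1)}$, so that $(s/v)^{p-1}=v$ and $s^{p-1}v^{-p}=1$. Call a domain *admissible* if its area is at least $v$, and give it the *value* $(\text{size}/s)^{p-1}$. Then $T$ is the infimal value of an admissible domain.

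Let $\psi$ be continuous with compact support in $(0,t_0)$. For now, let $g$ be a bounded, uniformly continuous function of finitely many pairings of $h$ with test functions in $U$. We will show that
$$\mathbf E[g\psi(T)]-c\,\mathbf E\Big[g\,\mu(U)\int_0^T\psi(t)\,dt\Big]\to0.\tag{6.1}$$

*Step 1: rooting.* Let $G$ be the union of the admissible domains of value at most $T+v$. If $T<\infty$ then $\mu(G)\ge v$. By (F4),
$$\mathbf E[g\psi(T)]=\int_U\mathbf E_z\Big[g\psi(T)\frac{\mathbf 1_{z\in G}}{\mu(G)}\Big]dz.\tag{6.2}$$
Choose $x\ge1$ with $x^{p-1}\ge2t_0$. For small $v$, the variable inside $\mathbf E_z$ is at most $Cv^{-1}\mathbf 1_{E(xs,v)}$ in absolute value. By Proposition 3.1, its conditional expectation given $X_0$ is bounded uniformly.

By dominated convergence and (F4), it is therefore enough to fix $z$ and $X_0$, and show that this conditional expectation equals
$$c\,\mathbf E_z\Big[g\int_0^T\psi(t)\,dt\ \Big|\ X_0\Big]+o(1).\tag{6.3}$$
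Fix $K>0$. By Lemma 4.1, the event $R^c$ contributes $O(e^{-\eta\gamma K})$. By (4.1), the event $R$ contributes $e^{4\nu K}$ times the expectation of
$$g\,\psi(T)\,\mathbf 1_{z\in G}\,v/\mu(G)\tag{6.4}$$
evaluated for the field $\phi'$.

*Step 2: the competitors.* Call a short domain *early* if its index is less than $\sigma_0-2$. Let $T^\circ$ be the infimal value of an early admissible domain. It is determined by the field on $\mathscr C_{(0,\sigma_0)}$, so it is the same for $\phi$ and $\phi'$.

By Lemma 3.3 and Proposition 4.2(4), with probability tending to $1$, every short $(xs,v)$-domain of either field is early. By Proposition 3.1, with probability tending to $1$, $\phi$ has no long $(xs,v)$-domain. Thus
$$\mathbf P[T(\phi)\wedge t_0\ne T^\circ\wedge t_0]\to0.\tag{6.5}$$
By Proposition 4.2(3), the long competitors for $\phi'$ are neck domains. With probability tending to $1$, all neck domains have closure in $U$.

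Put $\mathsf T=(e^{\gamma K}N)^{p-1}$ and $\mathsf A=e^{-\gamma K}V$, in the coupling of Proposition 4.2(1). These variables have no atoms and are independent of $T^\circ$. So near-ties between $\mathsf A$ and $1$, or between $\mathsf T$ and $T^\circ\wedge t_0$, have uniformly small probability.

Away from near-ties there are two cases.

- If $\mathsf A>1$ and $\mathsf T<T^\circ\wedge t_0$, then $G$ is a union of neck domains. So $z\in G$, $T=\mathsf T+o(1)$ and $\mu(G)/v=\mathsf A+o(1)$.
- Otherwise, either $\psi(T)=0$, or $G$ is a union of short domains and $z\notin G$.

The difference $\phi'-\phi$ is a radial function supported in a disk of vanishing radius. Its $L^1$ norm in the plane tends to $0$ in probability, since $X$ and $X'$ are Brownian motions with bounded drift. Hence $g(\phi')-g(\phi)\to0$ in probability. The variable (6.4) is bounded, so its expectation is
$$\mathbf E\big[g(\phi)\,\psi(\mathsf T)\mathbf 1_{\mathsf T<T^\circ}\,\mathsf A^{-1}\mathbf 1_{\mathsf A>1}\big]+o(1).$$

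*Step 3: factorization.* The variable $g(\phi)$ can be approximated in $L^1$ by a function of the field on a bounded part of the cylinder. So it is asymptotically independent of $(\mathsf T,\mathsf A)$, jointly with $T^\circ$. Using (6.5), the contribution of $R$ is
$$\alpha_K\,\mathbf E\Big[g(\phi)\int_0^{T(\phi)}\psi(t)\,\pi_K(t)\,dt\Big]+o(1).$$
Here $\pi_K$ is $e^{2\nu K}$ times the density of $\mathsf T$, and $\alpha_K=e^{2\nu K}\mathbf E[\mathsf A^{-1};\mathsf A>1]$. By (2.4), as $K\to\infty$,
$$\pi_K(t)=\mathbf E\big[N_*^{1-p};\,t<e^{2\nu K}N_*^{p-1}\big]\uparrow\mathbf E[N_*^{1-p}],$$
$$\alpha_K\uparrow\mathbf E[V_*^{p-1}]\int_0^1u^{1/(p-1)}du=\frac{p-1}p\,\mathbf E[V_*^{p-1}].$$
The product of the two limits is $c$. Sending $v\to0$ and then $K\to\infty$ proves (6.3), and hence (6.1).

*Step 4: conclusion.* Let $(h|_U,T_\infty)$ be a subsequential limit in law of $(h|_U,T_v)$, with $T_\infty\in[0,\infty]$. The first marginal is fixed, so the convergence extends to products of an integrable function of $h|_U$ and a continuous function of $T$. Lemma 3.2 gives $\mathbf P[T_v<t]\le Ct$, so $T_\infty>0$ a.s.

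By (6.1), the function $F(t)=\mathbf P[T_\infty>t\mid h|_U]$ a.s. satisfies
$$-dF=c\,\mu(U)F\,dt\ \text{ on }(0,\infty),\qquad F(0+)=1.$$
Thus $F(t)=e^{-ct\mu(U)}$. This identifies every subsequential limit. $\square$

### 6.2 Exceptional scales

**Proposition 6.2.** *Let $x_n\in(0,1]$ satisfy $\sum_nx_n=\infty$. Set $v_n=e^{-n}$ and $s_n^{p-1}=x_nv_n^p$. Almost surely, there is an $(s_n,v_n)$-domain for infinitely many $n$.*

*Proof.* We say that an $(s_n,v_n)$-domain has *type $n$*, and we let $G_n$ be the union of these domains. Let $F_n$ be the event that no domain has type in $[n_0,n]$, and let $F=\bigcap_nF_n$. Suppose that $\mathbf P[F]>0$ for some $n_0$.

By (F4), there are $\epsilon>0$ and a set $\mathcal Z$ of pairs $(z,X_0)$, of positive measure, on which $\mathbf P_z[F\mid X_0]\ge4\epsilon$. Increasing $n_0$ only enlarges $F$. Since $(s_m/v_m)^{p-1}\le e^{-m}$, Proposition 3.1 lets us assume that
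$$\sum_{m\ge n_0}\mathbf P[E(s_m,v_m/2)]\le\epsilon$$
for every $X_0$.

Choose $K<0$, and then $\Lambda>1$, such that
$$\mathbf P[e^{\gamma K}N<1,\ 1<e^{-\gamma K}V<\Lambda]\ge1-2\epsilon.$$
Let $k$ be an integer with $e^k\ge2\Lambda$. Fix $(z,X_0)\in\mathcal Z$ and use the coupling of Section 4 with $(s,v)=(s_n,v_n)$. By Proposition 4.2, with probability at least $\epsilon-o(1)$ both of the following hold:

- $\phi$ satisfies $F$, and none of the events $E(s_m,v_m/2)$ with $m\ge n_0$ occurs for $\phi$.
- $\phi'$ has a neck domain of type $n$, and it gives $\mathscr C_{(\sigma-w,\infty)}$ area at most $\Lambda v_n$.

On this event, let $A$ be a domain of type $m\in[n_0,n]$ for $\phi'$, with index $j$. We claim that
$$\mu_{\phi'}(\mathscr C_{[j,\infty)})<v_m/2+\Lambda v_n.\tag{6.6}$$
This is clear if $j>\sigma-w$. Otherwise the two fields agree on $\mathscr C_{[0,j+2]}$. Then $A$ is not short, since $\phi$ satisfies $F$. So $\delta_j^d\le s_m$ for both fields. This forces $\mu_\phi(\mathscr C_{[j,\infty)})<v_m/2$, and (6.6) follows.

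For $m\le n-k$, (6.6) contradicts $\mu_{\phi'}(A)\ge v_m$. For $m=n$ it gives $\mu_{\phi'}(G_n)\le(\Lambda+1)v_n$, because the half-cylinders are nested. Let
$$D_n=F_{n-k}\cap\{\mu(G_n)\le(\Lambda+1)v_n\}.$$
By (4.1), we have shown that on $\mathcal Z$,
$$\mathbf P_z[z\in G_n,\ D_n\mid X_0]\ge(\epsilon-o(1))\,e^{4\nu K}x_nv_n .$$
By (F4) and Fatou's lemma, there is $c'>0$ such that for all large $n$,
$$\mathbf P[F_{n-k}\setminus F_n]\ge\frac{\mathbf E[\mu(G_n);D_n]}{(\Lambda+1)v_n}\ge c'x_n .$$
The events $F_n$ decrease, so the left sides sum to at most $k$. This contradicts $\sum_nx_n=\infty$. $\square$

## 7 Isoperimetry in the quantum sphere

We first work with $\Phi=r+X^{\rm s}+h^\dagger$, for a fixed $r\in\mathbf R$. Let $A$ be its total area, and define $I_\Phi(v)$ in the same way as $I(v)$. We record three observations.

**(a) Long curves.** The restriction of $\Phi$ to $\mathscr C_{[0,\infty)}$ is a rooted field. By the symmetry of $\mathsf M$, so is the field read leftwards from the last zero $t_*$ of $X^{\rm s}$. A curve of flat diameter at least $1$ which lies in neither half meets $\mathscr C_{[0,t_*]}$. Its length is then at least the minimum of finitely many $\delta_j$.

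So there is a random $s_0>0$ with the following property. The probability that some long curve has size at most $s\wedge s_0$ and area at least $v$ on each side is at most $C(s/v)^{p-1}$. This follows from Proposition 3.1, applied to each half.

**(b) Short curves.** Lemma 3.3 applies to every index $k\in\mathbf Z$, and $\sum_{k\in\mathbf Z}\Theta_k(r+X^{\rm s})<\infty$ a.s.

**(c) Absolute continuity.** For an integer $m\ge4$, let $\tau_m$ be the first time at which $X^{\rm s}$ hits $-m$. To the right of $\tau_m$, the field is a rooted field conditioned on the positive probability event that it rises by $m$. Let $U_m=\mathscr C_{(\tau_m+3,\tau_m+m^2)}$. After translation, the law of $\Phi|_{U_m}$ is absolutely continuous with respect to that of the GFF on an annulus in $B(0,1/8)$.

Propositions 6.1 and 6.2 therefore apply in $U_m$. In the former, we may take $g$ to be any bounded function of $\Phi$, by conditioning on $\Phi|_{U_m}$. Since $|\tau_m|/m\to1/\nu$, the sets $U_m$ exhaust $\mathscr C$. Finally, for small $v$, the exterior of every domain with closure in $U_m$ has area at least $v$.

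*Proof of Theorem 1.1.* Fix $t>0$ and take $s^{p-1}=2tv^p$. By (a), long curves of size at most $s$ are irrelevant with probability tending to $1$ as $v\to0$. By (b), the probability that some short $(s,v)$-domain does not have closure in $U_m$ tends to $0$ as $m\to\infty$, uniformly in $v$. Also $\mu(U_m)\to A$. Proposition 6.1 and (c) therefore give, for bounded $g$,
$$\mathbf E\big[g;\,(v^{-\beta}I_\Phi(v))^\theta>t\big]\to\mathbf E[g\,e^{-ctA}].$$

Sending $r\to-\infty$, we obtain the same convergence under the probability measure $\mathsf M[\,\cdot\mid1\le A\le1+\epsilon]$. Under this measure, $I_\Phi(v)=A^{1/d}I(v/A)$, where $I$ is the profile of a unit area sphere. Since $I$ is non-decreasing,
$$I\big(v/(1+\epsilon)\big)\le I_\Phi(v)\le(1+\epsilon)^{1/d}I(v).$$
We let $v\to0$ and then $\epsilon\to0$, and take $t=x^\theta$. $\square$

*Proof of Theorem 1.2.* Suppose that the series converges, and fix $\Lambda>0$. Use (a) and (b) with $s^{1/d}=\Lambda e^{-\beta n}/f(n)$ and $v=e^{-n-1}$. Both bounds are summable in $n$, the second one conditionally on $X^{\rm s}$. Hence a.s.
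$$I_\Phi(e^{-n-1})\ge\Lambda e^{-\beta n}/f(n)\quad\text{for all large }n.$$
By monotonicity, the lower limit for $\Phi$ is at least $\Lambda$. It is therefore infinite.

Suppose that the series diverges, and fix $\epsilon>0$. Apply Proposition 6.2 in $U_4$ with $x_n=1\wedge(\epsilon/f(n))^\theta$. It gives $I_\Phi(e^{-n})\le\epsilon e^{-\beta n}/f(n)$ infinitely often. So the lower limit for $\Phi$ is $0$.

Since $r$ is arbitrary, both statements hold $\mathsf M$-almost everywhere. They therefore hold for the sphere of almost every fixed area. Rescaling to unit area multiplies the ratio by a constant and shifts the argument of $f$ by a constant. Such a shift does not affect the convergence of the series, so the theorem follows. $\square$

*Proof of Corollary 1.3.* The Cheeger constant equals $\inf_{0<v\le1/2}I(v)/v$. The condition $d(4-\gamma^2)>4$ is the same as $\beta<1$.

If $\beta<1$, Theorem 1.2 with $f(u)=(1+u)^{2/\theta}$ gives $I(v)/v\to\infty$ as $v\to0$. Since $I$ is non-decreasing, the infimum is positive. If $\beta\ge1$, Theorem 1.2 with $f=1$ shows that the infimum is zero.

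For the numerical ranges, we use that $d_\gamma>2$, that $d_\gamma$ and $\gamma/d_\gamma$ are non-decreasing, and that $d_{\sqrt{8/3}}=4$ [DG20]. These give:

- For $\gamma^2\le2$, we have $d(4-\gamma^2)>4$ because $d>2$.
- For $2\le\gamma^2\le8/3$, we have $d(4-\gamma^2)\ge\sqrt6\,\gamma(4-\gamma^2)\ge16/3$.
- For $8/3\le\gamma^2<3$, we have $d\ge4$ and $4-\gamma^2>1$.
- For $\gamma^2\ge3.1$, we have $d(4-\gamma^2)\le\sqrt6\,\gamma(4-\gamma^2)<3.9$. $\square$

## References

[BHJ92] A. D. Barbour, L. Holst and S. Janson. *Poisson Approximation*. Oxford University Press, 1992.

[DDDF20] J. Ding, J. Dubédat, A. Dunlap and H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. *Publ. Math. IHÉS* 132, 2020.

[DFGPS20] J. Dubédat, H. Falconet, E. Gwynne, J. Pfeffer and X. Sun. Weak LQG metrics and Liouville first passage percolation. *Probab. Theory Related Fields* 178, 2020.

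[DG20] J. Ding and E. Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. *Comm. Math. Phys.* 374, 2020.

[DMS21] B. Duplantier, J. Miller and S. Sheffield. Liouville quantum gravity as a mating of trees. *Astérisque* 427, 2021.

[DS11] B. Duplantier and S. Sheffield. Liouville quantum gravity and KPZ. *Invent. Math.* 185, 2011.

[GM21a] E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. *Invent. Math.* 223, 2021.

[GM21b] E. Gwynne and J. Miller. Conformal covariance of the Liouville quantum gravity metric for $\gamma\in(0,2)$. *Ann. Inst. Henri Poincaré Probab. Stat.* 57, 2021.

[GP22] E. Gwynne and J. Pfeffer. KPZ formulas for the Liouville quantum gravity metric. *Trans. Amer. Math. Soc.* 375, 2022.

[JM92] S. Jain and S. D. Mathur. World-sheet geometry and baby universes in 2D quantum gravity. *Phys. Lett. B* 286, 1992.

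[Kri05] M. Krikun. Local structure of random quadrangulations. arXiv:math/0512304.

[KRV20] A. Kupiainen, R. Rhodes and V. Vargas. Integrability of Liouville theory: proof of the DOZZ formula. *Ann. of Math.* 191, 2020.

[Leh21] T. Lehéricy. Uniform mixing time and bottlenecks in uniform finite quadrangulations. arXiv:2105.04975.

[LL19] J.-F. Le Gall and T. Lehéricy. Separating cycles and isoperimetric inequalities in the uniform infinite planar quadrangulation. *Ann. Probab.* 47, 2019.

[MS19] J. Miller and S. Sheffield. Liouville quantum gravity spheres as matings of finite-diameter trees. *Ann. Inst. Henri Poincaré Probab. Stat.* 55, 2019.

[MS21] J. Miller and S. Sheffield. Liouville quantum gravity and the Brownian map II: geodesics and continuity of the embedding. *Ann. Probab.* 49, 2021.

[Rie22] A. Riera. Isoperimetric inequalities in the Brownian plane. *Ann. Probab.* 50, 2022.

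[RV14] R. Rhodes and V. Vargas. Gaussian multiplicative chaos and applications: a review. *Probab. Surv.* 11, 2014.

[RV19] R. Rhodes and V. Vargas. The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. *Ann. Probab.* 47, 2019.

[Wil74] D. Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc.* 28, 1974.
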